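\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Symmetries of the Hubbard, t-J and U(M/N) Hamiltonians\\ up to extensive body order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the symmetry operators of the Hubbard, Heisenberg, t-J and
Essler--Korepin--Schoutens models on a periodic hypercubic lattice of $L^d$
sites, with $d\ge2$ and $L$ even. No geometric locality is assumed. There is a
constant $\epsilon>0$, depending only on $d$, such that a conserved operator
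whose terms each act on at most $\epsilon L^d$ arbitrarily placed sites is a
polynomial in the Hamiltonian and the known on-site charges. The same holds for
spectrum-generating operators, and for every interacting U(M/N) permutation
model. The order $L^d$ is optimal.
\end{abstract}

\section{INTRODUCTION}

The standard lattice models of strongly correlated electrons have more symmetry
than their usual form suggests. Okumura \cite{O} expressed four of them through
the Clifford operators $\gamma$ and the projection operators $X$, and determined
their symmetries among sums of one-site operators. In this paper we ask how
complicated an operator must be before it can give a further symmetry.

The strongest earlier answers that we know rest on Shiraishi's method \cite{S}.
In dimension $d\ge2$, conserved quantities of spatial width between $3$ and
$L/2$ were excluded by Shiraishi and Tasaki for the spin-$\frac12$ XY and XYZ
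models \cite{ST}, and by Futami for the Hubbard model \cite{F}. Chiba treated the
quantum Ising models \cite{C}. Hokkyo gave a general test for spin systems, which
also applies to spectrum-generating algebras \cite{H}. These results bound the
spatial width of each term. They do not cover even two-body operators of
unrestricted range, although the squared total spin and the Yangian generators
of long-range chains \cite{HH} are of that kind.

We bound only the number of sites in each term, and allow it to be a fixed
fraction of the volume. A term may then wind around the lattice or divide it
into closed cells, and it need not have a rightmost site from which to start
Shiraishi's argument. Our main tool is a counting argument based on $sl(2)$,
which uses the free space in many cells at once.

We first list the models. The lattice is $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with
$d\ge2$ and $L$ even, and $\sum_{\langle xy\rangle}$ counts each nearest-neighbor
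bond once. All couplings are real. Each model consists of a Hamiltonian $H_0$ and
a Lie superalgebra $\g$ of on-site charges commuting with it.

The Hubbard model is
\begin{equation}\label{hub}
H_0=-\sum_{\langle xy\rangle,\sigma}t_{xy}
(c^\dagger_{x\sigma}c_{y\sigma}+c^\dagger_{y\sigma}c_{x\sigma})
+\sum_xU_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12),
\end{equation}
with arbitrary nonzero $t_{xy}$ and $U_x$. Here $\g=so(4)$ is spanned by the
total spin and the $\eta$-pairing generators \cite{YZ}.

Next, give each site $M$ bosonic and $N$ fermionic states, and let
$X^{ab}=|a\rangle\langle b|$. Odd operators on different sites anticommute. The
U(M/N) permutation model is
\begin{equation}\label{perm}
H_0=\sum_{\langle xy\rangle}J_{xy}\Pi_{xy},\qquad
\Pi_{xy}=\sum_{a,b}(-1)^{F(b)}X^{ab}_xX^{ba}_y,
\end{equation}
with arbitrary nonzero $J_{xy}$. The parity $F(b)$ is $0$ for a boson and $1$
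for a fermion, and $\g=gl(M/N)$ is spanned by the $\sum_xX^{ab}_x$. We assume
$M+N\ge2$ and exclude $(M,N)=(1,1)$, which describes free fermions. The cases
$(0,2)$, $(1,2)$ and $(2,2)$ are the Heisenberg model, the supersymmetric t-J
model \cite{W} and the Essler--Korepin--Schoutens (EKS) model \cite{EKS}. This is
the common form displayed in \cite{O}.

The last model is the general t-J model, with states $0,\uparrow,\downarrow$:
\begin{equation}\label{tJ}
H_0=\sum_{\langle xy\rangle}\Big\{-t\sum_\sigma
(X^{\sigma0}_xX^{0\sigma}_y+X^{\sigma0}_yX^{0\sigma}_x)
+J(\vec S_x\cdot\vec S_y-\tfrac14n_xn_y)\Big\},\qquad tJ\ne0.
\end{equation}
At $J=2t$ the bond term is $-t\Pi_{xy}+t(1-n_x-n_y)$, and a sign change on one
sublattice takes $J=-2t$ to $J=2t$. We count these two points under
(\ref{perm}). For all other $J$, $\g$ is spanned by the total spin and the
particle number.

In every case the full Hamiltonian is $H=H_0+G$, where $G$ is any even Hermitian
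element of $\g$. This allows a chemical potential, a uniform magnetic field and
the Hubbard term of the EKS model. Let $\mathcal A$ be the algebra of polynomials
in $H_0$ and $\g$. An operator has \emph{body order} at most $w$ if it is a linear
combination of products of one-site operators, each product involving at most
$w$ sites.

\begin{theorem}
For each $d\ge2$ there is $\epsilon>0$ such that the following holds for all the
models above. If $\mathcal V$ is a linear space of operators of body order at most
$\epsilon L^d$ and $[H,\mathcal V]\subset\mathcal V$, then
$\mathcal V\subset\mathcal A$. In particular, every $Q$ of body order at most
$\epsilon L^d$ with $[H,Q]=\omega Q$ belongs to $\mathcal A$.
\end{theorem}

Thus the conserved operators in this range are exactly the polynomials of that
body order which commute with $G$.

The order $L^d$ cannot be improved. For uniform couplings, $G=0$ and $L\ge4$, a
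unit translation is conserved. It is not in $\mathcal A$, because it does not
commute with the inversion $x\mapsto-x$. The restriction $d\ge2$ is also needed,
since the uniform Hubbard and permutation chains are integrable \cite{SS}. Our
$\epsilon$ is explicit but small, so we do not recover the results of
\cite{ST,F} for widths close to $L/2$.

Section II isolates the leading part of the commutator with $H$ and contains the
one-, two- and three-site calculations. Section III proves the theorem.

\section{THE COMMUTATOR IN TERMS OF $\gamma$- AND $X$-OPERATORS}

Let $\m_x$ be the space of operators at $x$ modulo the identity. For
$Y\subset\Lambda$ let $\m_Y$ be the graded tensor product of the $\m_x$ with
$x\in Y$. Brackets are graded commutators. Paths and trees are always induced
subgraphs of $\Lambda$.

For the Hubbard model put $c_\uparrow=(\gamma^1+i\gamma^2)/2$ and
$c_\downarrow=(\gamma^3+i\gamma^4)/2$ on even sites, with an extra factor $i$ on
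odd sites. With $\gamma^5=-\gamma^1\gamma^2\gamma^3\gamma^4$, and with $x$ the
even end of each bond,
\begin{equation}
H_0=\sum_{\langle xy\rangle}\sum_{\mu=1}^4T^\mu_{xy}+\sum_xV_x,\qquad
T^\mu_{xy}=-\tfrac i2t_{xy}\gamma^\mu_x\gamma^\mu_y,\qquad
V_x=\tfrac14U_x\gamma^5_x .
\end{equation}
The charges are the $\sum_xi\gamma^\mu_x\gamma^\nu_x$ with $\mu<\nu$. We define
the \emph{degree} of a monomial in $\gamma^1,\dots,\gamma^4$ as its number of
sites plus half its number of $\gamma$'s. Hopping and interaction then both have
degree $3$.

We call (\ref{perm}) and (\ref{tJ}) \emph{exchange models} and write their bond
terms as $h_{xy}$. For them the degree is the body order. In all models the
degree is at most three times the body order.

An operator of degree $k$, taken modulo lower degrees, has a \emph{leading part}
$q=(q_Y)$ with $q_Y\in\m_Y$. We say that $Y$ \emph{occurs} in $q$ if $q_Y\ne0$.
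In that case $|Y|\le k$. When leading parts are multiplied, terms on overlapping
sets drop out.

The map $[H,\cdot\,]$ raises the degree by at most one. On leading parts it
induces the map $D$ given by
\begin{equation}\label{D}
(Dq)_Y=v\,q_Y+\sum_{z\in Y}\delta_z\,q_{Y\setminus z},\qquad
v=\sum_xv_x,\qquad \delta_z=\sum_{x\in Y,\ x\sim z}\delta_{x\to z}.
\end{equation}
Here $x\sim z$ means adjacency, and $\delta_{x\to z}:\m_x\to\m_x\otimes\m_z$ is
the commutator with the bond term. The term $G$ does not contribute. In the
exchange models $v=0$. In the Hubbard model, up to nonzero factors,
\begin{equation}\label{hubD}
\delta_{x\to z}=\sum_\mu\gamma^\mu_z\partial_\mu,\qquad
v_x\gamma^\mu=\partial_\mu\gamma^5,
\end{equation}
and $v_x$ vanishes on products of two or more $\gamma$'s. The left derivative
$\partial_\mu$ removes $\gamma^\mu_x$. It gives zero on a single $\gamma$, since we
work modulo the identity.

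A \emph{solution} is a homogeneous $q$ with $Dq=0$. The equation at $Y$ involves
only subsets of $Y$, so a solution restricts to a solution on any induced
subgraph. We call it \emph{connected} if only nonempty connected sets occur.
Let $\q$ be the span of the leading parts of $H_0$ and of the nonscalar charges.
Its homogeneous elements are connected solutions.

For the exchange models we need some elementary facts. Modulo one-site terms,
\begin{equation}\label{E}
h_{xy}\propto\sum_\alpha b_{\alpha,y}\,a_{\alpha,x},
\end{equation}
where the $b_\alpha$ are linearly independent and the $a_\alpha$ form a basis of
the image $E$ of $sl(M/N)$ in $\m$. Indeed, contracting $\Pi$ with the linear forms
that vanish on $1$ gives exactly the supertraceless matrices. In (\ref{tJ}) the
hopping, spin and density terms supply all $4+3+1$ dimensions of $\m$.

We call the $X^{ab}$ with $a\ne b$ root vectors. Since $(M,N)\ne(1,1)$, each root
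is nonzero on some diagonal element of $E$, and $[X^{ab},X^{ba}]\ne0$ in $\m$.
Moreover, no nonzero element of $\m$ commutes with all root vectors. To see this,
take $u$ of definite parity and suppose that $[X^{ab},u]$ is a scalar. It has
rank at most two, and it is traceless when $M+N=2$, so it vanishes. The root
vectors generate the full matrix algebra, so $u$ is a scalar.

\begin{lemma}\label{grow}
(a) Let $p,p'\notin S$ be sites, possibly equal, with exactly one common neighbor
in $S$. If $u\in\m_S$ and $vu=\delta_pu=\delta_{p'}u=0$, then $u=0$. In particular,
$\delta_{x\to z}$ is injective in the exchange models.

(b) Let $y_1,\dots,y_\ell$ be a path outside $S$, with no site except possibly
$y_1$ adjacent to $S$. Let $u_j\in\m_{S\cup\{y_1,\dots,y_j\}}$, $0\le j\le\ell$,
satisfy $vu_j+\delta_{y_j}u_{j-1}=0$ for $1\le j\le\ell$. If $u_\ell=0$, then
$u_j=0$ for all $j\ge1$.
\end{lemma}

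\begin{proof}
(a) Let $x$ be the common neighbor. The maps on $\m_S$ that annihilate $u$ are
closed under brackets.

In the Hubbard model these maps include $v$ and the coefficients
$K_\mu$ and $K'_\mu$ of $\gamma^\mu_p$ in $\delta_p$ and of $\gamma^\mu_{p'}$ in
$\delta_{p'}$. The bracket $[[v,K_\mu],K'_\nu]$ acts only at $x$, as a nonzero
multiple of
\[
C_{\mu\nu}=v\partial_\mu\partial_\nu-\partial_\mu v\partial_\nu
+\partial_\nu v\partial_\mu-\partial_\nu\partial_\mu v .
\]
The joint kernel of the $C_{\mu\nu}$ is invariant under each sign change
$\gamma^\kappa\to-\gamma^\kappa$, so it is spanned by monomials. The elements
$C_{23}\gamma^1$, $C_{31}\gamma^1\gamma^2$ and $C_{12}\gamma^1\gamma^2\gamma^3$ are
nonzero, and all $C_{\mu\nu}\gamma^5$ vanish. The joint kernel is therefore
$\mathbb C\gamma^5$. Finally, $[C_{12},K_4]$ also acts only at $x$, and it takes
$\gamma^5$ to a nonzero multiple of $C_{12}\partial_4\gamma^5\ne0$. Hence $u=0$.

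In the exchange models, (\ref{E}) shows that for each $a\in E$ the vector $u$ is
annihilated by a sum of the $\ad a_z$ over the neighbors $z\in S$ of $p$, with
nonzero weights. The same holds for $p'$. Taking brackets, we find that
$\ad[a,a']_x$ annihilates $u$ for all $a,a'\in E$. Every root vector is such a
bracket, so $u=0$.

(b) Suppose that $j$ is the largest index with $u_j\ne0$ and that $1\le j<\ell$.
Then $\delta_{y_j\to y_{j+1}}u_j=0$. This is impossible in an exchange model. In
the Hubbard model it means that $u_j$ has a single $\gamma$ at $y_j$. The part of
$vu_j+\delta_{y_j}u_{j-1}$ with three $\gamma$'s at $y_j$ is then
$v_{y_j}u_j\ne0$, a contradiction.
\end{proof}

Fix a basis $\{\xi_a\}$ of $\q$, homogeneous in degree and parity.

\begin{lemma}\label{small}
(a) On a tree with at least three sites, every connected solution of degree at
most that of $H_0$ is the restriction of an element of $\q$.

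(b) For each edge $e=\{x,y\}$ there are homogeneous linear forms $\phi^a_e$ on
$\m_x\oplus\m_y\oplus\m_e$ which vanish on the image of $D$ on $e$ and satisfy
$\phi_e^a(\xi_b)=\delta^a_b$.
\end{lemma}

\begin{proof}
(a) The Hubbard model has four degrees to consider.
\begin{enumerate}
\item In degree $3/2$ the terms are single $\gamma$'s, on which $v$ is injective.
\item In degree $2$ the restriction to an edge is $a_x+a'_y$ with $a,a'$
bilinear. Since $a_x+a_y$ is a solution, $\delta_{y\to x}(a'-a)=0$. Thus $a'=a$.
\item In degree $5/2$ the elements $a,a'$ are cubic. Their images have two and one
$\gamma$'s at $x$, respectively. They cannot cancel, so $a=a'=0$.
\item In degree $3$ the terms are $\gamma^5_x$ and $\gamma^\mu_x\gamma^\nu_y$.
Subtract a multiple of $H_0$ to remove $\gamma^5_x$ at one site $x$. On an edge
$\{x,y\}$, the equation with three $\gamma$'s at $x$ now removes the bond terms.
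The equation with three $\gamma$'s at $y$ then removes $\gamma^5_y$. This
propagates through the tree.
\end{enumerate}

For an exchange model, consider first a solution $a_x+a'_y$ of degree $1$ on an
edge. If $a$ is the density of a charge, injectivity gives $a'=a$. This settles
(\ref{perm}) and the even sector of (\ref{tJ}). In the odd sector of (\ref{tJ}),
particle number, $S^z$ and Hermitian conjugation reduce the problem to
$a=\alpha X^{\sigma0}$ and $a'=\alpha'X^{\sigma0}$. The coefficients of
$X_x^{\sigma,-\sigma}X_y^{-\sigma,0}$ and of its mirror image give
$2t\alpha=J\alpha'$ and $2t\alpha'=J\alpha$. As $J\ne\pm2t$, both $\alpha$ and
$\alpha'$ vanish.

In degree $2$, the equation on a path $1,2,3$ is
\begin{equation}\label{two}
\delta_{2\to3}w+\delta_{2\to1}w'=0,\qquad
w\in\m_{\{1,2\}},\quad w'\in\m_{\{2,3\}}.
\end{equation}
By (\ref{E}) and injectivity, $w$ and $w'$ are obtained from $h_{12}$ and $h_{23}$
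by applying linear maps $A,B:E\to\m$ at site $2$. Since $h$ commutes with the
diagonal charges, we may assume that $A$ and $B$ shift weights by a fixed weight
$\theta$. Equation (\ref{two}) becomes
\begin{equation}\label{AB}
[Aa,a']=\pm[a,Ba'],\qquad a,a'\in E.
\end{equation}
The sign depends only on parities, and it is $+$ when $\theta=0$.

Let $\theta\ne0$ and let $s\in E$ be diagonal. If $\theta$ is not a root, then
$Bs=0$. If it is a root, use (\ref{AB}) with $a'=s$ and with $a$ the root vector
of weight $-\theta$. Then $Aa$ is diagonal, so $[a,Bs]=0$ and again $Bs=0$.
Likewise $As=0$. By (\ref{AB}), the images of $A$ and $B$ are now diagonal. Both
maps therefore vanish except possibly on a root vector $a$ of weight $-\theta$.
The diagonal elements $Aa$ and $Ba$ commute with all other root vectors, including
the one of weight $\theta$. So they too vanish in $\m$.

Let $\theta=0$, and write $AX^{ab}=\alpha_{ab}X^{ab}$ and
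$BX^{ab}=\beta_{ab}X^{ab}$. For distinct indices, (\ref{AB}) gives
\[
\alpha_{ab}=\beta_{ba},\qquad \alpha_{ab}=\beta_{bc},\qquad
\beta_{ab}=\alpha_{bc}.
\]
If $M+N\ge3$, then $\alpha_{ab}=\beta_{bc}=\alpha_{ca}=\beta_{ab}$, and all these
numbers have a common value $\lambda$. If $M+N=2$, a diagonal argument in
(\ref{AB}) gives $\alpha_{12}=\alpha_{21}$ and $\beta_{12}=\beta_{21}$, with the
same conclusion. For diagonal $s$, the elements $(A-\lambda)s$ and $(B-\lambda)s$
then commute with all root vectors and vanish. Hence
$(w,w')=\lambda(h_{12},h_{23})$, and this propagates through the tree.

(b) We need only check that restriction to $e$ is injective on $\q$ modulo the
image of $D$. For the Hubbard model, use the coefficients of
$\gamma^\mu_x\gamma^\nu_x$ and $\gamma^5_x$, which never appear in that image. For
an exchange model the image has degree $2$, so only $h_{xy}$ is in question. Let
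$h'\ne0$ be its Hilbert--Schmidt projection orthogonal to all one-site operators.
It is Hermitian. The form $\operatorname{tr}(h'\,\cdot\,)$ vanishes on one-site
operators and on every $[h',a]$, but not on $h_{xy}$.
\end{proof}

\section{ANALYSIS OF THE SYMMETRIES UP TO EXTENSIVE BODY ORDER}

We show that a solution of degree at most a small multiple of $L^d$ is determined
by its restriction to one long path. We then attach a short leg to the path and
solve the equations on the resulting tree.

\subsection*{A. Moving a solution along channels}

Our counting lemma uses the $sl(2)$ argument familiar from the Sperner theory of
posets \cite{SP}. A \emph{slice} of $q\in V_1\otimes\dots\otimes V_s$ in $V_i$ is
its contraction with a linear form on the other factors.

\begin{lemma}\label{sl2}
Let the $V_i$ be finite-dimensional spaces graded by nonnegative degrees, and let
$D_i:V_i\to V_i$ raise the degree by one. Suppose that $q\ne0$ has degree $k$ and
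$\sum_iD_iq=0$. Then there are nonzero homogeneous slices $w_i\in V_i$ with
\[
D_iw_i=0,\qquad \deg w_i\le k,\qquad \sum_i\deg w_i\le2k .
\]
\end{lemma}

\begin{proof}
The space $W_i$ of slices is graded, with degrees at most $k$. It is
$D_i$-invariant because $D_iq=-\sum_{j\ne i}D_jq$. Also $q\in\bigotimes_iW_i$.
Split each $W_i$ into homogeneous Jordan chains, and choose a product of chains on
which $q$ has a nonzero projection.

A chain running from degree $a_i$ to degree $b_i$ is an irreducible $sl(2)$ module
with raising operator $D_i$. Its vector of degree $j$ has weight $2j-a_i-b_i$. The
projection of $q$ is annihilated by the total raising operator, so its weight
$2k-\sum_i(a_i+b_i)$ is nonnegative. Take $w_i$ to be the top vector of the $i$th
chain.
\end{proof}

A \emph{route} for a set $K$ is an oriented path outside $K$ of which only the
first site may be adjacent to $K$. A \emph{channel} for $K$ consists of one or two
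routes with a specified common final part of at least four sites, its
\emph{trunk}. If there are two routes, neither may contain the first site of the
other. The \emph{length} of a channel is the number of sites in its trunk.

A channel is \emph{open} if its first sites $p,p'$ have exactly one common
neighbor in $K$, where $p=p'$ for a single route. A channel for $K$ is also a
channel for every subset of $K$.

Let $C_1,\dots,C_s$ be channels for $K$ which are pairwise disjoint and
nonadjacent, with no site of $K$ adjacent to two of them. A set is of \emph{type}
$K$ if it has the form $K\cup Z_1\cup\dots\cup Z_s$, with each $Z_i$ contained in
one route of $C_i$.

\begin{lemma}\label{pump}
Let $q$ be a solution of degree $k$. Suppose that a set of type $K$ occurs in $q$,
but no set of type $K\setminus z$ occurs for any $z\in K$. Then every subfamily of
the channels with total length greater than $16k$ contains a channel $C_i$ such
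that
\begin{enumerate}
\item $C_i$ is not open;
\item a set of type $K$ occurs in which $Z_i$ lies in the trunk of $C_i$, within
its last $3k$ sites.
\end{enumerate}
\end{lemma}

\begin{proof}
Write (\ref{D}) for the sets $Y$ of type $K$. The terms with $z\in K$ vanish by
assumption. Let $S_i$ be the set of sites of $K$ adjacent to $C_i$, and put
$V_i=\bigoplus_{Z_i}\m_{S_i\cup Z_i}$. The remaining sites of $K$ give one more
tensor factor, on which only $v$ acts. The equations now have the form required
by Lemma \ref{sl2}.

Hence some channel of the subfamily, of length $\ell$, has a slice $w\ne0$ with
$D_iw=0$ and degree $k'\le k$, where $\ell>8k'$. Since $\ell\ge4$, we have
$\ell\ge4k'+2$. Every $Z$ occurring in $w$ is the $i$th part of a set of type $K$
occurring in $q$. It therefore suffices to study $w$.

For a subset $Z$ of a route $y_1,y_2,\dots$, call $y_j\in Z$ a \emph{tail} if
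$j\ge2$ and $y_{j-1}\notin Z$. Thus $Z$ consists of an initial segment, possibly
empty, and one run of consecutive sites starting at each tail. Choose a route and
an occurring $Z$ with the largest number $m$ of tails. Subject to this, minimize
the sum of the distances along the route from the tails to its end.

Let $Y$ be a subset of that route with exactly these tails, and consider the term
$Y\setminus z$ in its equation. Suppose that the successor of $z$ lies in $Y$.
Then deleting $z$ creates a tail or moves one forward, so $Y\setminus z$ does not
occur. If $z$ is a tail forming a run by itself, then $\delta_z=0$. All remaining
deletions remove the last site of a run or of the initial segment, and they
preserve the tails.

The equations for these $Y$ are thus again of the form in Lemma \ref{sl2}. There
is one factor for each tail, and one for $S_i$ together with the initial segment.
Let $n_j$ be the largest possible size of the run at the $j$th tail. By Lemma
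\ref{grow}(b), a nonzero kernel vector in that factor involves the full run, so
its degree is at least $n_j$. Hence $\sum_jn_j\le2k'$. If $m\ge1$, the number of
sites from the first tail to the end is
\[
\sum_jn_j+m-1\le3k'.
\]

In particular, all the tails lie in the trunk. We can therefore repeat the
factorization, now allowing initial segments of either route in the first factor.
Let $u\ne0$ be the kernel slice in this factor given by Lemma \ref{sl2}. Its degree
is at most $k'$, while the longest allowed initial segment of either route has at
least $\ell-3k'-1>k'$ sites. By Lemma \ref{grow}(b), only the empty segment occurs
in $u$. This proves the second assertion.

It also gives $u\in\m_{S_i}$ and $vu=\delta_pu=\delta_{p'}u=0$. Lemma
\ref{grow}(a) now proves the first assertion.
\end{proof}

For a single channel we may pass to a minimal subset of $K$ whose type occurs.
This gives the following consequence.

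\begin{quote}
$(*)$ Suppose that $K\cup Z$ occurs, with $Z$ in a route of a channel for $K$ of
length greater than $16k$. Then some $K'\cup Z'$ occurs such that $K'\subset K$,
the set $Z'$ lies in the last $3k$ sites of the trunk, and the channel is not open
for $K'$.
\end{quote}

\subsection*{B. Reduction to one path}

Distances are Euclidean distances on the torus. Put $R=7\sqrt d$. The next lemma
supplies open channels. Two routes are sometimes necessary: next to a diagonal
line of the square lattice, every site has two neighbors on the line.

\begin{lemma}\label{ball}
Let $x$ be a point of $K$ nearest to a site $c$, at distance $r\ge R$. There are
sites $p,p'\notin K$ whose only common neighbor in $K$ is $x$, and connected sets
$B_0\subset B$ with $c\in B$, with the following properties. No site of $B$ is in
$K$ or adjacent to $K$. The set $B_0$ is adjacent to both $p$ and $p'$ and lies
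within distance $3$ of $x$. The set $B\cup\{p,p'\}$ lies within distance $r$ of
$c$.
\end{lemma}

\begin{proof}
Lift to $\mathbb Z^d$. After reflecting and permuting the axes, $u=c-x$ has
$u_1\ge u_j\ge0$ for all $j$, and $u_1\ge7$. Put
\[
B=\{y:\ |c-y|^2+2|c-y|_\infty+1<r^2\}.
\]
Every site of $B$, and each of its neighbors, is closer to $c$ than $x$ is. Moving
a coordinate towards that of $c$ preserves $B$, so $B$ is connected and contains
$c$.

Take $p=x+e_1$. All its neighbors are closer to $c$ than $x$ is, except $x$ itself
and the sites $x+e_1-e_j$ with $j\ne1$ and $u_j\ge u_1-1$. If one of the latter is
in $K$, fix that $j$. Otherwise set $j=1$. Put $p'=x+e_j$. Then $p,p'\notin K$, and
$x$ is their only common neighbor in $K$.

Both $x+2e_1$ and $x+2e_j$ lie in $B$, because $4u_j>2u_1+5$. If $j=1$, let
$B_0=\{x+2e_1\}$. Otherwise let $B_0$ be the five-site path from $x+2e_1$ through
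$x+2e_1+2e_j$ to $x+2e_j$. Now project to the torus.
\end{proof}

Fix an integer $\rho>2R+6$ and put $g=2\rho+1$. Take a Hamiltonian path of the grid
$\{0,\dots,\lfloor L/\rho\rfloor-1\}^d$, and enlarge it by the factor $\rho$. This
gives a path $\tau_0,\dots,\tau_n$ in $\Lambda$ with
\begin{equation}\label{track}
n=\rho\,(\lfloor L/\rho\rfloor^d-1),\qquad
|\tau_i-\tau_j|>2R+6\quad\text{if }|i-j|\ge g .
\end{equation}
Let $P$ be its initial part $\tau_0,\dots,\tau_{\lfloor n/8\rfloor}$. From now on
we assume
\begin{equation}\label{range}
1\le k\le n/(20g^2).
\end{equation}

\begin{lemma}\label{path}
A nonzero solution of degree $k$ on $\Lambda$ has a nonzero restriction to $P$.
\end{lemma}

\begin{proof}
\emph{Step 1: some occurring set is at distance at least $R$ from $P$.}

Call an index $j$ \emph{free} for $K$ if $\tau_j$ is at distance at least $R$ from
$K$. A \emph{lane} is an interval $[a,b]$ of at least $4g$ free indices, together
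with a channel for $K$ whose trunk is $\tau_{a+g},\dots,\tau_{b-g}$. Each other site
of the channel must be within distance $R+1$ of $\tau_a$, or be one of
$\tau_a,\dots,\tau_{a+g-1}$. The trunk alone is always an allowed channel.

The length of the channel is at least half the number of indices in the lane. By
(\ref{track}), channels of disjoint lanes are separated as Lemma \ref{pump}
requires.

Consider systems consisting of a set $K$ and disjoint lanes covering at least
$n/2$ indices, such that a set of type $K$ occurs. Such systems exist. Take any
occurring set as $K$. At most $gk$ indices are not free, and the maximal free
intervals with fewer than $4g$ indices contain at most $4g(gk+1)$ more. By
(\ref{range}), the remaining intervals cover at least $n/2$ indices.

Choose a system by the following priorities, in order: smallest $|K|$, most
indices covered, fewest lanes, most open channels. Deleting a point of $K$
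preserves all lanes, so the hypothesis of Lemma \ref{pump} holds.

We claim that a lane starts at $0$ and has at least $n/4$ indices. Otherwise the
channels of the lanes with $a>0$ have total length greater than $n/8>16k$. By Lemma
\ref{pump}, one of them is not open, and a set of type $K$ occurs which meets it
only in its trunk. We may therefore change this channel outside its trunk. Let
$[a,b]$ be its lane. There are two cases.

Suppose that $\tau_a$ is within distance $R+1$ of $K$. Apply Lemma \ref{ball} with
$c=\tau_a$. Take a shortest path from $p$ to $\tau_{b-g}$ inside
$\{p\}\cup B\cup\{\tau_a,\dots,\tau_{b-g}\}$, and do the same for $p'$. By
(\ref{track}), both paths end with the trunk. They form an open channel for the
lane, contrary to the choice of the system.

Suppose instead that this distance exceeds $R+1$, so that $a-1$ is free. If $a-1$
is in no lane, replace our lane by $[a-1,b]$, with the trunk as its channel. This
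covers more indices. If $a-1$ is in a lane, merge the two lanes by prolonging the
routes of the earlier one to $\tau_{b-g}$. This lowers the number of lanes. In both
cases the occurring set is still of type $K$, a contradiction. The claim follows.

Apply Lemma \ref{pump} to the subfamily consisting of the lane $[0,b]$ alone. We
obtain an occurring set whose part in this channel lies in the last $3k$ sites of
the trunk. By (\ref{track}), this part and all other channels are at distance at
least $R$ from $P$. So is $K$, because the indices of $P$ are free.

\emph{Step 2: some occurring set is contained in $P$.}

Consider the occurring sets $K\cup Z$ with $Z\subset P$ and with $K$ at distance at
least $R$ from $P$. Step 1 provides one. Choose one with $|K|$ smallest, and
suppose that $K\ne\emptyset$.

Apply Lemma \ref{ball} with $c=\tau_0$. Walk inside $B$ from $B_0$ towards $c$, and
stop at the first site $y$ adjacent to $P$. Join each of $p,p'$ to $y$ by a shortest
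path through $B_0$ and this walk. The indices of the neighbors of $y$ on $P$ differ
by less than $g$. For one end of $P$, the segment from the neighbor nearest that
end to the end itself therefore has more than $16k$ sites. Appending this segment
to both paths gives an open channel for $K$.

First apply $(*)$ to $P$, oriented towards that end. By minimality $K$ is
unchanged, and $Z$ now lies in the last $3k$ sites. Then apply $(*)$ to the open
channel. It gives an occurring set $K'\cup Z'$ with $Z'\subset P$ and
$K'\subsetneq K$. This contradiction shows that $K=\emptyset$.
\end{proof}

\subsection*{C. Solutions on a tree}

By a \emph{T-tree} we mean a path, called the line, with a leg of three sites
attached at a site $o$. Both arms of the line must have more than $16k$ sites.

On a tree, let $D^\circ$ be obtained from (\ref{D}) by keeping only the $v$ term and
the terms in which $z$ has exactly one neighbor in $Y$. It preserves the number of
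connected components, while the omitted terms lower that number. The part of a
solution with the largest number of components is therefore annihilated by
$D^\circ$. For connected $q$, the equations $Dq=0$ and $D^\circ q=0$ coincide.

Statement $(*)$ also holds for $D^\circ$, for a single route whose first site has at
most one neighbor in $K$. Indeed, the tensor factorization in Lemma \ref{pump} is
unchanged, and every deletion that survives after the tails are fixed is a term of
$D^\circ$.

The proof of part (b) below uses Shiraishi's shift \cite{S}, and growth in a
transverse direction as in \cite{ST}. Its reduction to two-site terms by
injectivity is the mechanism of \cite{H}.

\begin{lemma}\label{tree}
Let $q\ne0$ be homogeneous of positive degree at most $k$ on a T-tree, with
$D^\circ q=0$.

(a) A subset of the leftmost $3k$ sites of the line occurs in $q$.

(b) If $q$ is connected, it is the restriction of an element of $\q$.
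\end{lemma}

\begin{proof}
(a) We use $(*)$ four times. The right arm is an open route exactly when $o\in K$,
so some occurring set avoids $o$. Using the left arm, we make it avoid the left
neighbor of $o$ as well. The leg, $o$ and the right arm now form a route, which we
use to clear the leg. Finally we use the whole line, oriented to the left.

(b) By Lemma \ref{small}(a), we need only exclude degrees above that of $H_0$.
Number the line by integers with $o=0$, and let $c$ be the first site of the leg.

\emph{The Hubbard model.} Every monomial of $q$ has degree greater than $3$, and so
has at least two sites. Call a monomial a \emph{parent} of each monomial in its
image under $D^\circ$. A parent is obtained in one of two ways. Either three
$\gamma$'s at a site are replaced by the missing one, or a leaf carrying a single
$\gamma^\mu$ is deleted and that $\gamma^\mu$ is moved to its neighbor. In the second
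case the neighbor must not already carry $\gamma^\mu$.

By (a), $q$ contains a monomial far to the left of $0$. We advance its right end as
follows. If that end carries one $\gamma$, apply $v$ there. Otherwise move one
$\gamma$ to the next site. After renaming the indices, we can arrange that the
index $\mu_j$ moved across the bond $\{j,j+1\}$ runs periodically through $1,2,3$.

Since $D^\circ q=0$, the new monomial has another parent with a nonzero coefficient
in $q$. This parent keeps the new right end: undoing our step gives the original
monomial, and a parent cannot consist of a single site. Repeat the procedure with
this parent.

Each newly passed site $j$ is left with the two $\gamma$'s whose indices differ from
$\mu_{j-1}$ and $\mu_j$. It stays unchanged until the left end reaches it. The left
end must keep advancing, because there are at most $k$ sites.

When the left end reaches $0$, that site gains $\gamma^{\mu_{-1}}$ or
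$\gamma^{\mu_0}$. In the second case it can subsequently change only to the single
$\gamma^{\mu_{-1}}$. Once passed, site $1$ already carries this $\gamma$, so the left
end could never advance again. Thus the first case holds.

Put $f_{2j}=V_j$ and $f_{2j+1}=T^{\mu_j}_{j,j+1}$. We have shown that $q$ contains
the monomial $f_0f_1\cdots f_{r-1}$ for some $r\ge2$. Consecutive $f_j$ anticommute,
and all other pairs commute. The term $f=T^4_{0c}$ anticommutes with $f_0$ and
commutes with the other $f_j$. Define the nonzero monomials
\[
W_{ij}=(\ad f_{-i}\cdots\ad f_{-1})(\ad f_j\cdots\ad f_1)f_0,\qquad
W'_{ij}=[f,W_{ij}].
\]
For $i,j\ge1$, the parents of $W_{ij}$ are $W_{i-1,j}$ and $W_{i,j-1}$. For
$i+j\ge1$, the parents of $W'_{ij}$ are $W_{ij}$, $W'_{i-1,j}$ and $W'_{i,j-1}$, with
negative indices omitted.

Let $\alpha_i$ and $\beta_i$ be the coefficients of $W_{i,r-1-i}$ and
$W'_{i,r-2-i}$ in $q$, and put $\beta_{-1}=\beta_{r-1}=0$. Then
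\begin{equation}
\alpha_{i-1}+\alpha_i=0\quad(1\le i<r),\qquad
\alpha_i+\beta_{i-1}+\beta_i=0\quad(0\le i<r).
\end{equation}
The alternating sum of the second set of equations is $r\alpha_0=0$. This
contradicts $\alpha_0\ne0$.

\emph{The exchange models.} Let the degree be $r\ge3$. Write $\delta_-$ and
$\delta_+$ for the extension of an interval by one site to the left and to the
right. These maps are injective, and they commute on intervals of at least two
sites. By (a) and the equations on the line, every interval of $r$ sites occurs.

Let $q_i$ be the component of $q$ on $[-i,r-1-i]$, and $q'_i$ its component on
$[-i,r-2-i]\cup\{c\}$, with $q'_{-1}=q'_{r-1}=0$. Then
\begin{equation}\label{junction}
\delta_-q_{i-1}+\delta_+q_i=0\quad(1\le i<r),\qquad
\delta_{0\to c}q_i+\delta_-q'_{i-1}+\delta_+q'_i=0\quad(0\le i<r).
\end{equation}
Let $\Delta$ extend an interval to $[-r+1,r-1]$ by repeated use of $\delta_\pm$.
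From (\ref{junction}) we get
\begin{equation}\label{alt}
\Delta q_i=(-1)^i\Delta q_0,\qquad
\sum_{i=0}^{r-1}(-1)^i\Delta\,\delta_{0\to c}q_i=0 .
\end{equation}

Let $\Delta_\pm$ be the injective extension from the site $\pm1$ to $\pm(r-1)$. The
first relation, at $i=r-1$, reads
\[
\Delta_-\delta_{0\to-1}q_0=(-1)^{r-1}\Delta_+\delta_{0\to1}q_{r-1}.
\]
By injectivity, every linear form on $\m_{[1,r-1]}$ that vanishes on the image of
$\Delta_+$ annihilates $q_0$. Hence $q_0=\Delta_+w'$ with $w'\in\m_{\{0,1\}}$.
Similarly, $(-1)^{r-1}q_{r-1}=-\Delta_-w$ with $w\in\m_{\{-1,0\}}$. The pair $(w,w')$
solves (\ref{two}). With $a=h_{-1,0}$, $b=h_{01}$ and $f=h_{0c}$, we therefore have
$w=\lambda a$ and $w'=\lambda b$, where $\lambda\ne0$.

Remove the injective factor $\lambda\Delta_-\Delta_+$ from the sum in (\ref{alt}).
The first term, the $r-2$ middle terms and the last term give
\[
[a,[f,b]]+(r-2)[f,[a,b]]-[b,[f,a]]=0\quad\text{in }\m_{\{-1,0,1,c\}} .
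\]
By the Jacobi identity, the left side equals $(r-1)[f,[a,b]]$. This is
$(r-1)\delta_{0\to c}\delta_{0\to-1}b\ne0$, a contradiction.
\end{proof}

\subsection*{D. The symmetry operators}

\begin{proposition}
Under (\ref{range}), every solution $q$ of degree $k$ on $\Lambda$ is a polynomial in
the $\xi_a$. A nonzero solution of this degree is not in the image of $D$.
\end{proposition}

\begin{proof}
Choose a straight stretch of $P$ near the middle of $P$, and attach a perpendicular
leg at the middle of that stretch. This gives a T-tree $\Gamma$ whose arms have more
than $20k$ sites. If $q\ne0$, its restriction to $\Gamma$ is nonzero by Lemma
\ref{path}. Let $m$ be the largest number of components of a set occurring in this
restriction, so that $1\le m\le k$. Let $q^\circ$ be the part with $m$ components.
Then $D^\circ q^\circ=0$.

For pairwise disjoint and nonadjacent edges $e_1,\dots,e_m$ of $\Gamma$, define
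\begin{equation}\label{T}
\Phi^{a_1\dots a_m}(q)=(\phi^{a_1}_{e_1}\otimes\dots\otimes\phi^{a_m}_{e_m})(q).
\end{equation}
Here we use only the sets that lie in $e_1\cup\dots\cup e_m$ and meet every $e_j$.
These forms vanish on the image of $D$, and they depend only on $q^\circ$. We first
place $e_1$ at the right end of the line, followed by $e_2,e_3,\dots$, with one
site between successive edges.

\emph{The tensor $\Phi(q)$ is nonzero.} By Lemma \ref{tree}(a), a set in the
leftmost $3k$ sites occurs in $q^\circ$. If $m>1$, delete the empty site just before
its last component, and let $\Omega$ be the T-tree to the right of that site. If
$m=1$, let $\Omega=\Gamma$.

The part of the restricted solution with exactly one component in $\Omega$ is
nonzero and is annihilated by $D^\circ$. By Lemma \ref{sl2}, it has a nonzero slice
that is a connected solution on $\Omega$. By Lemma \ref{tree}(b) this slice comes from
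$\q$, so some $\phi^{a_1}_{e_1}$ does not vanish on it.

Contract $q^\circ$ with this form, leaving the site next to $e_1$ empty. The result
is nonzero and has $m-1$ components. It is annihilated by $D^\circ$ on the tree
shortened by three sites, because $\phi^{a_1}_{e_1}$ vanishes on the image of $D$.
Repeat this argument $m$ times in all. Each arm loses at most $3k$ sites, so Lemma
\ref{tree} remains applicable. We obtain a nonzero number (\ref{T}), which also
proves the second assertion.

\emph{The tensor $\Phi(q)$ is graded symmetric.} Replace one edge $e_j$ by an
overlapping edge $e'_j$, with $e_j\cup e'_j$ disjoint from and nonadjacent to the
others. Contracting $q^\circ$ on all the other edges leaves a connected solution on
the three sites $e_j\cup e'_j$. If its degree differs from that of $\xi_{a_j}$, both
forms $\phi^{a_j}$ vanish on it. Otherwise it comes from $\q$ by Lemma
\ref{small}(a), and the two forms agree on it.

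Thus (\ref{T}) is unchanged when an edge slides. We can exchange two successive
edges by moving the others aside and placing one of the two on the outer two sites
of the leg while the other passes. This gives the graded symmetry.

\emph{Subtraction of a polynomial.} A product $\xi_{b_1}\cdots\xi_{b_m}$ is a
solution, since the corresponding product of operators commutes with $H_0$. Its sets
have at most $m$ components. In (\ref{T}), each of its factors must occupy a
different edge. Its tensor is therefore, up to sign, the graded symmetrization of
the basis tensor with indices $b_1,\dots,b_m$.

Hence some polynomial $\xi$ of degree $k$ has $\Phi(\xi)=\Phi(q)$. By the first step,
every subset of $\Gamma$ occurring in $q-\xi$ has fewer than $m$ components. By
induction on $m$, we can subtract a polynomial from $q$ so that the restriction to
$\Gamma$ vanishes. Lemma \ref{path} shows that the remainder is zero.
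\end{proof}

\begin{proof}[Proof of the theorem]
Take
\begin{equation}
\epsilon=\frac1{80\,g^2(2\rho)^d}.
\end{equation}
If $\epsilon L^d<1$, only scalars are in question. Otherwise $L\ge2\rho$ and
$n\ge(L/2\rho)^d$, so (\ref{range}) holds for all $1\le k\le3\epsilon L^d+1$.

Let $\mathcal A'$ consist of the elements of $\mathcal A$ of degree at most
$3\epsilon L^d$. On $\mathcal A$ we have $[H,\cdot\,]=[G,\cdot\,]$, which does not raise
the degree. Thus $\mathcal A'$ and $\mathcal V'=\mathcal V+\mathcal A'$ are both
invariant under $[H,\cdot\,]$, and all degrees in $\mathcal V'$ are at most
$3\epsilon L^d$.

Suppose that $\mathcal V'\ne\mathcal A'$. Give each class in
$\mathcal V'/\mathcal A'$ the least degree of its representatives. Choose a nonzero
class of largest degree $k$. Let $Q$ be a representative of degree $k$, with leading
part $q$. Since scalars lie in $\mathcal A'$, we have $k\ge1$.

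By maximality, $[H,Q]=Q'+A$ with $\deg Q'\le k$ and $A\in\mathcal A'$. Then
$\deg A\le k+1$, so
\[
[H,[H,Q]]=[H,Q']+[G,A]
\]
has degree at most $k+1$. Therefore $D^2q=0$. Thus $Dq$ is a solution in the image of
$D$, and it vanishes by the proposition.

The proposition now shows that $q$ is the leading part of an element of
$\mathcal A'$. Subtracting that element lowers the degree of $Q$ without changing its
class, a contradiction. Hence $\mathcal V\subset\mathcal A$. For an operator with
$[H,Q]=\omega Q$, take $\mathcal V=\mathbb CQ$.
\end{proof}

\end{document}
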